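\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Uniform exact null-controllability of fully discrete parabolic equations in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For discretized parabolic equations in dimension $d\geq2$ with a localized control, the known results give bounded controls that reach a small target, and an example of Kavian shows that zero may be out of reach. We prove that translation-invariant schemes can be driven exactly to zero, in any time and at uniformly bounded cost, under a geometric condition determined by the rational affine subspaces on which the symbol is constant. Every nonempty open set satisfies this condition for multilinear finite elements in any dimension, and for the five-point scheme with non-square cells. For finite differences with cubic cells the condition is also necessary, up to taking the closure of the control region. In the square, it says that this region meets every billiard trajectory of slope $\pm1$. The time step only needs to be of the order of the mesh size, which is optimal. We also treat boundary controls and a multi-dimensional simplified stabilized Kuramoto-Sivashinsky system. The main tool is a new uncertainty principle for grid functions whose frequencies lie near an algebraic set.
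\end{abstract}

\section{Introduction}

Let $\Omega=(0,1)^d$, $d\geq2$, and $a_1,\dots,a_d>0$. The heat equation
\begin{equation}\label{heat}
y_t-\sum_{j=1}^da_j\partial_j^2y=\chi_\omega f\quad\text{in }\Omega\times(0,T),\qquad y=0\quad\text{on }\partial\Omega\times(0,T),
\end{equation}
is null-controllable in any time from any nonempty open set $\omega$, see \cite{LR95,FI96}. The choice $a_j=L_j^{-2}$ corresponds to the usual Laplacian on a box with sides $L_j$.

Whether numerical schemes inherit this property is a basic question of the theory, see \cite{Zua05,Zua06}. For finite differences in one space dimension they do \cite{LZ98}. Two obstructions are known. If only time is discretized, null-controllability fails \cite{Zhe08}. Moreover, as observed by Kavian (see \cite{Zua06}), the five-point Laplacian on the square has an eigenfunction supported on the diagonal, which a control located elsewhere cannot affect.

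For these reasons, the literature has turned to $\phi$-controllability: the controls are uniformly bounded, and the final state is small but may be nonzero. See \cite{LT06,BHLR10,BLR14,AB20,BJW26} for space discretizations, \cite{BHS20} for time discretizations, and \cite{BHLR11,LW26a,BHPS26} for fully discrete schemes. Our starting point is \cite{HS21}, which proves such a result for a time-discrete simplified stabilized Kuramoto-Sivashinsky (SKS) system. In this paper we ask when the final state can be made exactly zero.

\subsection{Problem formulation and main results}

Let $h=1/N$ and $\tau=T/M$, with $N,M$ positive integers. We denote by $\partial_{j,h}$ and $\partial^2_{j,h}$ the centered first and three-point second differences, and set $\Delta_h=\sum_ja_j\partial_{j,h}^2$. The finite difference scheme for \eqref{heat}, on the nodes of $h\Z^d$, is
\begin{equation}\label{FD}
\frac{y^{n+1}-y^n}{\tau}-\Delta_hy^{n+1}=\chi_\omega f^{n+\frac12}\ \text{ in }\Omega,\qquad y^{n+1}=0\ \text{ on }\partial\Omega,
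\end{equation}
for $0\leq n<M$. Its version with a boundary control is
\begin{equation}\label{FDb}
\frac{y^{n+1}-y^n}{\tau}-\Delta_hy^{n+1}=0\ \text{ in }\Omega,\qquad y^{n+1}=\chi_\omega f^{n+\frac12}\ \text{ on }\partial\Omega.
\end{equation}
Let $X_h\subset H_0^1(\Omega)$ be the space of continuous functions that are multilinear on each cell. The $Q_1$ finite element scheme asks for $y^n\in X_h$ such that
\begin{equation}\label{FE}
\int_\Omega\Big(\frac{y^{n+1}-y^n}{\tau}\,\psi+\sum_ja_j\partial_jy^{n+1}\partial_j\psi\Big)=\int_\omega f^{n+\frac12}\psi\qquad\forall\psi\in X_h.
\end{equation}
The set $\omega$ is nonempty and relatively open in $\overline\Omega$ for \eqref{FD} and \eqref{FE}, and in $\partial\Omega$ for \eqref{FDb}. We use $L^2$-norms for \eqref{FE}. For grid functions we use $\|y\|^2=h^d\sum|y(x)|^2$, with $h^{d-1}$ in place of $h^d$ on the boundary.

We call a scheme \emph{uniformly null-controllable} if there is $\kappa>0$ with the following property. For every $T>0$ there are $C$ and $N_0$ such that, for all $N\geq N_0$, all $M\geq\kappa N$ and every $y^0$, some control gives
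\begin{equation}\label{UNC}
y^M=0,\qquad\tau\sum_{n=0}^{M-1}\|f^{n+\frac12}\|^2\leq C\|y^0\|^2.
\end{equation}
No frequency is filtered out. Letting $M\to\infty$ gives the same property for the scheme with continuous time.

\begin{theo}\label{th1}
The following schemes are uniformly null-controllable from every $\omega$, however small:
\begin{itemize}
\item[(i)] the finite element scheme \eqref{FE}, in every dimension and for all $a_1,\dots,a_d$;
\item[(ii)] the schemes \eqref{FD} and \eqref{FDb}, when $d=2$ and $a_1\neq a_2$, and more generally when the coefficients can be ordered so that $a_j>a_1+\dots+a_{j-1}$ for all $j$.
\end{itemize}
\end{theo}

So, among rectangles, Kavian's obstruction occurs only for square cells. To describe that case, let $\T^d=\R^d/2\Z^d$ and let $\mathsf p:\T^d\to\overline\Omega$ be the folding map, $\mathsf p(x)_j=\operatorname{dist}(x_j,2\Z)$. A \emph{sheet} is a set
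\begin{equation}\label{sheet}
\mathsf p\Big(\Big\{x\in\T^d:\ \sum_{j\in J_i}x_j\equiv c_i\ (\mathrm{mod}\ 2),\ i=1,\dots,r\Big\}\Big),
\end{equation}
where $c_i\in\R$ and $J_1,\dots,J_r$ are disjoint subsets of $\{1,\dots,d\}$ with two or three elements each. For $d=2$, the sheets are the billiard trajectories of slope $\pm1$, including the two diagonals.

\begin{theo}\label{th2}
Let $a_1=\dots=a_d$, and consider \eqref{FD} or \eqref{FDb}.
\begin{itemize}
\item[(i)] If $\omega$ meets every sheet, the scheme is uniformly null-controllable.
\item[(ii)] If $\overline\omega$ misses some sheet, then for every large $N$ (divisible by $3$ if $d\geq3$) there is an initial datum that no control drives to zero, for any $T$ and $M$.
\end{itemize}
\end{theo}

For example, a disc of radius $r$ centered in the square gives uniform null-controllability if $r>\sqrt2/4$, and does not if $r<\sqrt2/4$.

Both theorems come from a general result for periodic schemes on the grid $G_h=h\Z^d/2\Z^d\subset\T^d$. Let $\Theta=\R^d/2\pi\Z^d$. For a function $F$ on $\Theta$, let $F(D)$ be the operator that multiplies $e^{i\pi k\cdot x}$ by $F(\pi hk)$. Consider
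\begin{equation}\label{per}
\frac{y^{n+1}-y^n}{\tau}+h^{-m}\sigma_h(D)y^{n+1}=\chi_\omega f^{n+\frac12}\quad\text{on }G_h,
\end{equation}
with $m\geq2$. We assume that the complex-valued symbols $\sigma_h$ converge uniformly to $\sigma=P/Q$, where $P$ and $Q>0$ are real trigonometric polynomials. We also assume the parabolicity conditions
\begin{equation}\label{parab}
\re h^{-m}\sigma_h(\pi hk)\geq C^{-1}|k|^2-C,\qquad|h^{-m}\sigma_h(\pi hk)|\leq C(1+|k|)^m\qquad(|k|_\infty\leq N).
\end{equation}
This allows equations of higher order, with lower-order terms that need not be self-adjoint. We also consider a periodic, $d$-dimensional version of the SKS system of \cite{HS21}:
\begin{equation}\label{SKS}
\begin{cases}
\dfrac{u^{n+1}-u^n}{\tau}-\Gamma\Delta_hu^{n+1}+c\,\partial_{1,h}u^{n+1}=v^{n+1},\\[2mm]
\dfrac{v^{n+1}-v^n}{\tau}+(\gamma\Delta_h^2+\partial_{1,h}\Delta_h+\alpha\Delta_h)v^{n+1}=u^{n+1}+\chi_\omega f^{n+\frac12},
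\end{cases}
\end{equation}
with $\Gamma,\gamma>0$ and $c,\alpha\in\R$. For this system $y=(u,v)$, and $\sigma(\xi)=\sum_j2a_j(1-\cos\xi_j)$ is the symbol of $-h^2\Delta_h$.

A subspace $V\subset\R^d$ is \emph{rational} if it is spanned by integer vectors. The geometric condition is
\begin{equation}\tag{G}\label{G}
\omega+V^\perp=\T^d\quad\text{for every rational $V$ such that $\sigma$ is constant on some translate $\xi_0+V$.}
\end{equation}
If $\sigma$ is constant on no line with rational direction, \eqref{G} just says that $\omega\neq\emptyset$.

\begin{theo}\label{th3}
Let $\omega\subset\T^d$ be open.
\begin{itemize}
\item[(i)] If \eqref{G} holds, then \eqref{per} and \eqref{SKS} are uniformly null-controllable.
\item[(ii)] Suppose that $\sigma_h=\sigma$ is constant on $\xi_0+V$, with $V$ rational and $\xi_0\in\pi\mathbb Q^d$, and that $\overline\omega+V^\perp\neq\T^d$. Then, for infinitely many $N$, \eqref{per} is not null-controllable for any $T$ and $M$.
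\end{itemize}
\end{theo}

The restriction $M\geq\kappa N$ has the optimal order.

\begin{prop}\label{steps}
Consider \eqref{FD}, \eqref{FDb} or \eqref{FE}, with $\overline\omega\neq\overline\Omega$. There is $\kappa_0>0$ such that, for large $N$ and $M<\kappa_0N$, some initial data cannot be driven to zero.
\end{prop}

Our strategy does not use Carleman estimates. The main new ingredient is Theorem \ref{UP}: a grid function whose frequencies lie near an algebraic set cannot be exponentially small on an open set, unless the algebraic set contains a rational line. Applied to the level sets of $\sigma$, it gives a Kalman rank condition with only $O(N)$ powers of the operator and a constant $N^{O(N)}$. The dissipation of $O(N)$ implicit Euler steps compensates for this constant. We conclude with the iteration of Lebeau and Robbiano \cite{LR95}, in the telescoping form of Miller \cite{Mil10}.

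The closest earlier results are those of Boyer, Hubert and Le Rousseau \cite{BHLR10,BHLR11}, who adapted that iteration to discrete schemes. They control a fixed lower portion of the spectrum and, in continuous time, leave a remainder $e^{-c/h^2}$. Boundary controls in product geometries are treated in the same spirit in \cite{AB20}. L\"u and Wang \cite{LW26a} obtain the remainder $\exp(-c\min\{h^{-4/5},\tau^{-2/5}\})$ for $P_1$ elements and finite differences. These works allow variable coefficients or potentials, which we do not. In \cite[Section 4.3]{LW26b}, a remainder is removed by a short-time correction, for a semi-discrete problem in which two adjacent nodes observe the whole grid. To our knowledge, \eqref{UNC} was not known for any of the above schemes with an arbitrarily small control region in dimension $d\geq2$, even in continuous time.

\subsection{Outline}

Section \ref{s2} fixes the notation. Section \ref{s3} proves an observability inequality without remainder and the quantitative Kalman condition. The results above are deduced in Section \ref{s4}, and Section \ref{s5} contains final comments. Theorem \ref{UP} is proved in Appendix \ref{appA}, and two elementary lemmas in Appendix \ref{appB}.

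\section{Notation for the fully discrete schemes}\label{s2}

For a complex function $u$ on $G_h$ and $O\subset\T^d$, we write $\|u\|_O^2=h^d\sum_{x\in G_h\cap O}|u(x)|^2$ and $\|u\|=\|u\|_{\T^d}$. We expand
\[
u(x)=2^{-d/2}\sum_{-N<k_j\leq N}\widehat u(\pi hk)\,e^{i\pi k\cdot x},\qquad\|u\|^2=\sum_k|\widehat u(\pi hk)|^2.
\]
The set $\spec u\subset\Theta$ is the support of $\widehat u$. For an integer $\mu\geq2$, $\Pi_\mu$ is the orthogonal projection onto the modes $|k|_\infty\leq\mu$. Sequences are indexed by an infinite set of values of $N$. They are \emph{exponentially small} if they are $O(e^{-cN})$ for some $c>0$.

If $F(\xi)=\sum_nF_ne^{in\cdot\xi}$ converges absolutely, then $F(D)u(x)=\sum_nF_nu(x+hn)$. Hence, for open sets $O'\Subset O$, there is $\rho>0$ depending only on these sets such that
\begin{equation}\label{loc}
\|F(D)u\|_{O'}\leq\|F\|_\infty\|u\|_O+\sum_{|n|>\rho N}|F_n|\,\|u\|.
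\end{equation}
This follows by writing $u=\chi_Ou+(1-\chi_O)u$. The last sum vanishes if $F$ is a trigonometric polynomial of degree at most $\rho N$.

Conditions such as \eqref{G} survive a slight shrinking of $\omega$. The finiteness argument below is standard for cosets in subvarieties of tori, compare \cite{BZ95}.

\begin{lem}\label{shrink}
Let $\mathcal F$ be a family of trigonometric polynomials of bounded degree. Suppose that the open set $\omega$ satisfies $\omega+V^\perp=\T^d$ for every rational $V$ such that some $F\in\mathcal F$ vanishes on a translate of $V$. Then some open set $\omega'\Subset\omega$ has the same property.
\end{lem}

\begin{proof}
Let $S\subset\Z^d$ be a finite set containing the exponents of all $F\in\mathcal F$. By independence of characters, $F$ vanishes on $\xi+V$ if and only if the sum of $F_ne^{in\cdot\xi}$ over each class of $S$ modulo $V^\perp$ is zero. Let $V_1\supset V$ be the orthogonal complement of $(S-S)\cap V^\perp$. It defines the same classes, so $F$ also vanishes on $\xi+V_1$. Thus only finitely many subspaces $V_1$ need to be considered. For each of them, the open sets $\omega'+V_1^\perp$ with $\omega'\Subset\omega$ cover $\T^d$, and we conclude by compactness.
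\end{proof}

The lemma applies to \eqref{G}, with $\mathcal F=\{P-EQ:E\in\R\}$.

\section{An observability inequality without remainder}\label{s3}

Each of our schemes has the form
\begin{equation}\label{abs}
\frac{y^{n+1}-y^n}{\tau}+A^*y^{n+1}=B^*f^{n+\frac12},
\end{equation}
where $A$ acts on a finite-dimensional Hilbert space $X$ and $B$ maps $X$ to the control space. The adjoint states are $R^nu$, where $R=(I+\tau A)^{-1}$. We set
\[
\cO_n(u)=\Big(\tau\sum_{i=1}^n\|BR^iu\|^2\Big)^{1/2}.
\]
The goal of this section is to prove the next result and to prepare the verification of its hypothesis (c).

\begin{prop}\label{obs}
Let $(\Pi_\mu)_{\mu\geq2}$ be a nondecreasing sequence of orthogonal projections of $X$ that commute with $A$, with $\Pi_N=I$. Suppose that there is an integer $L\geq1$ such that, for all integers $\mu\geq2$:
\begin{itemize}
\item[(a)] $\re(Au,u)\geq-L\|u\|^2$ on $X$, and $\re(Au,u)\geq(\mu^2/L-L)\|u\|^2$ on $\ker\Pi_\mu$;
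\item[(b)] $\|A\Pi_\mu\|+\|B\Pi_\mu\|\leq\mu^L$;
\item[(c)] $\|u\|\leq\mu^{L\mu}\max_{0\leq j\leq L\mu}\|BA^ju\|$ on $\Ran\Pi_\mu$.
\end{itemize}
There are constants $\kappa(L)$, $N_0(L,T)$ and $C(L,T)$ such that, if $N\geq N_0$ and $M\geq\kappa N$, then
\begin{equation}\label{obsineq}
\|R^Mu\|\leq C\,\cO_M(u)\qquad\forall u\in X.
\end{equation}
\end{prop}

\subsection{Preliminaries on uncertainty principles}

For low frequencies, a weak form of the discrete Lebeau-Robbiano inequality of \cite{BHLR10} is enough. A short proof is given in Appendix \ref{appB}.

\begin{lem}\label{low}
Let $d\geq1$ and let $\omega\subset\T^d$ be nonempty and open. There are $\eps_0,C>0$ such that $\|u\|\leq\mu^{C\mu}\|u\|_\omega$ whenever $2\leq\mu\leq\eps_0N$ and $u\in\Ran\Pi_\mu$.
\end{lem}

Counting dimensions shows that this cannot extend to all frequencies. The new estimate concerns thin sets of frequencies instead, located anywhere in $\Theta$. A set $Z\subset\Theta$ is \emph{algebraic} if it is the zero set of a real trigonometric polynomial. An open set $\omega\subset\T^d$ is \emph{admissible} for $Z$ if $\omega+V^\perp=\T^d$ for every rational $V$ that has a translate contained in $Z$.

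\begin{theo}\label{UP}
Let $Z$ be algebraic and let $\omega$ be admissible for $Z$. For every $c>0$ there is an open neighborhood $\cU$ of $Z$ such that, for all large $N$,
\[
\|u\|\leq e^{cN}\|u\|_\omega\qquad\text{whenever }\spec u\subset\cU.
\]
\end{theo}

The set $Z$ may be singular, and no curvature is assumed. The proof is in Appendix \ref{appA}.

Suppose that $\omega$ satisfies \eqref{G}, and let $E\in\R$. The set $Z_E=\{\sigma=E\}\cup\{0\}$ is the zero set of $(P-EQ)\sum_j(1-\cos\xi_j)$. If it contains a translate of $V\neq\{0\}$, then $\sigma=E$ on that translate by continuity. Hence $\omega$ is admissible for $Z_E$. Take $c=1$ in Theorem \ref{UP}, set $K_E=\Theta\setminus\cU$, and apply the theorem to $\one_{\cU}(D)u$. We obtain a compact set $K_E$, disjoint from $Z_E$, such that for large $N$ and \emph{every} $u$,
\begin{equation}\label{window}
\|u\|\leq e^N\|u\|_\omega+(1+e^N)\|\one_{K_E}(D)u\|.
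\end{equation}
The same inequality holds for vector-valued functions.

\subsection{A quantitative Kalman condition}

\begin{prop}\label{kalman}
Let $A$ be the adjoint of the spatial operator in \eqref{per} or \eqref{SKS}, and let $\omega$ be an open set satisfying \eqref{G}. There is $L$ such that, for all large $N$ and all $u$,
\begin{equation}\label{K}
\|u\|\leq N^{LN}\max_{0\leq j\leq LN}\|A^ju\|_\omega.
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1. The branches of the symbol.} On each compact subset of $\Theta\setminus\{0\}$, for small $h$, the symbol of $A$ can be written as
\[
A(\xi)=\sum_b\lambda_b(\xi)\mathsf P_b(\xi),\qquad h^{m_b}\lambda_b\to s_b\ \text{ uniformly},
\]
where the $\mathsf P_b$ are complementary projections, bounded uniformly in $h$ and $\xi$. For \eqref{per} there is one branch, with $m_1=m$ and $s_1=\sigma$. For \eqref{SKS},
\begin{equation}\label{matrix}
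A(\xi)=\begin{pmatrix}\ell_2(\xi)&-1\\-1&\ell_4(\xi)\end{pmatrix},\qquad h^2\ell_2\to\Gamma\sigma,\quad h^4\ell_4\to\gamma\sigma^2\ \text{ uniformly}.
\end{equation}
On the compact set, $|\ell_4-\ell_2|$ is of order $h^{-4}$. So the eigenvalues are $\ell_4+o(1)$ and $\ell_2+o(1)$, and the spectral projections tend to the coordinate projections. We take $(m_1,s_1)=(4,\gamma\sigma^2)$ and $(m_2,s_2)=(2,\Gamma\sigma)$. In all cases, $s_b$ has the same level sets as $\sigma$.

\smallskip
\textit{Step 2. Localization near a level set.} Call a sequence $u_N\neq0$ \emph{invisible} if, for every $L$,
\[
\max_{j\leq LN}\|A^ju_N\|_\omega\leq N^{-LN}\|u_N\|\quad\text{for all large }N.
\]
We claim that, for every branch $b$, every invisible sequence, every compact $K\subset\Theta\setminus\{0\}$ and every $L$,
\begin{equation}\label{claim}
\max_{\xi\in K}|\mathsf P_b(\xi)\widehat u_N(\xi)|\leq e^{-LN}\|u_N\|\quad\text{for all large }N.
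\end{equation}
Assume that this holds for all branches $b'<b$ and fails for $b$. Along a subsequence we then have $\|u_N\|=1$ and $|\mathsf P_b(\xi_N)\widehat u_N(\xi_N)|>e^{-LN}$, with $\xi_N\to\xi_0\neq0$. Set $E=\sigma(\xi_0)$, fix $\beta>2\|s_b\|_\infty$, and let
\[
\mathsf q(z)=1-\beta^{-2}\big(z-s_b(\xi_0)\big)^2.
\]
On $K_E$, the function $h^{m_b}\lambda_b$ tends to $s_b$, which does not take the value $s_b(\xi_0)$ there. If $b'>b$, which only occurs for \eqref{SKS}, then $h^{m_b}\lambda_{b'}$ tends to $0\neq s_b(\xi_0)$. Hence there is $\vartheta<1$ such that, for large $N$,
\[
|\mathsf q(h^{m_b}\lambda_{b'})|\leq\vartheta\quad\text{on }K_E,\ \text{ for all }b'\geq b.
\]
Choose an integer $\ell$ with $\vartheta^\ell\leq e^{-L-4}$, and put $w_N=\mathsf q(h^{m_b}A)^{\ell N}u_N$.

Since $\mathsf q(h^{m_b}\lambda_b(\xi_N))\to1$, we have $\|w_N\|\geq e^{-(L+1)N}$ for large $N$. The polynomial applied to $A$ has degree $2\ell N$, and the moduli of its coefficients sum to at most $C^N$. Therefore $w_N$ is again invisible.

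On $K_E$, the components of $\widehat w_N$ with $b'\geq b$ are $O(e^{-(L+4)N})$, hence $O(e^{-3N}\|w_N\|)$. The components with $b'<b$ are also $O(e^{-3N}\|w_N\|)$, by the induction hypothesis applied to $w_N$. Thus $\|\one_{K_E}(D)w_N\|\leq e^{-2N}\|w_N\|$ for large $N$, and \eqref{window} gives $\|w_N\|\leq2e^N\|w_N\|_\omega$. This contradicts invisibility and proves \eqref{claim}.

\smallskip
\textit{Step 3. Conclusion.} If the proposition is false, choose for $L=1,2,\dots$ a counterexample to \eqref{K}, with increasing values of $N$. This gives an invisible sequence $u_N$. Fix any $E$. By \eqref{claim}, $\|\one_{K_E}(D)u_N\|\leq e^{-2N}\|u_N\|$ for large $N$, and \eqref{window} gives a contradiction as above.
\end{proof}

\subsection{Proof of Proposition \ref{obs}}

We take $\kappa\geq1$ and $N_0\geq2LT$. Then $\tau\leq1/(2L)$, and (a) gives $\|R^n\|\leq e^{2LT}$ for $n\leq M$. The next lemma, proved in Appendix \ref{appB}, turns powers of $A$ into observations in time.

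\begin{lem}\label{time}
Assume (a)--(c) and $\tau\leq1/(2L)$. There is an integer $L_1\geq3$, depending only on $L$, such that
\[
\|u\|\leq\mu^{L_1\mu}\,\cO_n(u)\qquad\text{for }\mu\geq L_1,\quad u\in\Ran\Pi_\mu,\quad n\geq L_1\mu+\mu^{-1/2}/\tau.
\]
\end{lem}

In what follows $\mu\geq\mu_0$, where the integer $\mu_0$ is large depending only on $L$ and $T$. We set
\[
n_\mu=\big\lceil60L_1\mu+\mu^{-1/2}/\tau\big\rceil,\qquad\eps_\mu=\mu^{-3L_1\mu}.
\]

\textit{Step 1. Dissipation.} Let $\nu\geq\mu$ and $p=60L_1\mu$. By (a), $\|R(I-\Pi_\nu)\|\leq(1+\tau\nu^2/(2L))^{-1}$. Bernoulli's inequality gives $(1+x)^n\geq(nx/p)^p$ for $n\geq p$. Therefore
\[
\|R^{n_\mu}(I-\Pi_\nu)\|\leq\Big(\frac{\nu^2\mu^{-3/2}}{120LL_1}\Big)^{-p}\leq\nu^{-p/4}=\nu^{-15L_1\mu}.
\]
Write $I-\Pi_\mu$ as the sum of $\Pi_{2\nu}(I-\Pi_\nu)$ over $\nu=\mu,2\mu,4\mu,\dots$, and use (b). For $n_\mu\leq n\leq M$ we get
\begin{equation}\label{diss}
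\|R^n(I-\Pi_\mu)\|+\|BR^n(I-\Pi_\mu)\|\leq2e^{2LT}\sum_\nu(2\nu)^L\nu^{-15L_1\mu}\leq\mu^{-12L_1\mu}\leq\eps_{2\mu}.
\end{equation}

\textit{Step 2. One block of time steps.} Suppose that $2n_\mu\leq M$. Apply Lemma \ref{time} to $\Pi_\mu R^{n_\mu}u$ with $n=n_\mu$, and bound the high frequencies by \eqref{diss}. This gives
\[
\|R^{2n_\mu}u\|\leq e^{2LT}\mu^{L_1\mu}\big(\cO_{2n_\mu}(u)+\sqrt T\,\eps_{2\mu}\|u\|\big)+\eps_{2\mu}\|u\|,
\]
and hence
\begin{equation}\label{block}
\eps_\mu\|R^{2n_\mu}u\|\leq\mu^{-1}\cO_{2n_\mu}(u)+\eps_{2\mu}\|u\|.
\end{equation}
If $\mu\geq N$, then $\Pi_\mu=I$ and the last term can be omitted.

\smallskip
\textit{Step 3. Summation.} Let $N\geq\mu_0$, put $\mu_i=2^i\mu_0$, and let $i_*$ be the first index with $\mu_{i_*}\geq N$. Then
\[
\sum_{i=0}^{i_*}2n_{\mu_i}\leq488L_1N+8\mu_0^{-1/2}M/T\leq M,
\]
provided $\kappa=1000L_1$ and $\mu_0^{1/2}\geq16/T$. Set $M_0=M$ and $M_{i+1}=M_i-2n_{\mu_i}\geq0$. Applying \eqref{block} to $R^{M_{i+1}}u$, we find
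\[
\eps_{\mu_i}\|R^{M_i}u\|\leq\mu_i^{-1}\cO_M(u)+\eps_{\mu_{i+1}}\|R^{M_{i+1}}u\|,
\]
with no last term for $i=i_*$. Summing over $i$ yields $\eps_{\mu_0}\|R^Mu\|\leq\cO_M(u)$. \qed

\section{Exact null-controllability}\label{s4}

Inequality \eqref{obsineq} implies \eqref{UNC} by the usual duality. Indeed, solutions of \eqref{abs} satisfy
\begin{equation}\label{dual}
(y^M,u)=(y^0,R^Mu)+\tau\sum_{n=0}^{M-1}\big(f^{n+\frac12},BR^{M-n}u\big).
\end{equation}
By \eqref{obsineq}, the map $(BR^{M-n}u)_n\mapsto-(y^0,R^Mu)$ is a well-defined antilinear form of norm at most $C\|y^0\|$. Its Riesz representative is the required control. For real schemes and data, we take its real part.

Hypotheses (a) and (b) follow from \eqref{parab} for \eqref{per}. For \eqref{SKS}, they follow from the fact that $h^{-2}\sigma(\pi hk)$ is comparable to $|k|^2$, the terms of odd order being skew-adjoint. It remains to check (c), with $L$ independent of the large integer $N$. We treat separately the ranges $\mu\leq\eps_0N$ and $\mu>\eps_0N$. In the second one, it is enough to prove
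\begin{equation}\label{KB}
\|u\|\leq N^{CN}\max_{j\leq CN}\|BA^ju\|\qquad\forall u\in X.
\end{equation}

\subsection{Proof of Theorem \ref{th3}(i): periodic schemes}

For \eqref{per}, $Bu=\chi_\omega u$. The two ranges are covered by Lemma \ref{low} and Proposition \ref{kalman}.

For \eqref{SKS}, write the adjoint state as $u=(p,q)$, so that $Bu=\chi_\omega q$. By \eqref{matrix},
\begin{equation}\label{elim}
p=\ell_4(D)q-(Au)_2.
\end{equation}
Let $\mu\leq\eps_0N$ and $u\in\Ran\Pi_\mu$. Lemma \ref{low} bounds $\|q\|$ and $\|(Au)_2\|$ in terms of $\|Bu\|$ and $\|BAu\|$, while \eqref{elim} gives $\|p\|\leq C\mu^4\|q\|+\|(Au)_2\|$. This proves (c) in the first range.

By Lemma \ref{shrink}, some $\omega'\Subset\omega$ satisfies \eqref{G}. Since $\ell_4$ is a trigonometric polynomial of bounded degree, \eqref{loc} and \eqref{elim} give $\|u\|_{\omega'}\leq CN^4(\|Bu\|+\|BAu\|)$. We apply this to $A^ju$ and use Proposition \ref{kalman} on $\omega'$ to obtain \eqref{KB}. \qed

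\subsection{Proof of Theorems \ref{th1} and \ref{th2}(i): interior controls}\label{s42}

We identify grid functions that vanish on $\partial\Omega$ with functions on $G_h$ that are odd in each variable. The Dirichlet operator is then the restriction of $h^{-2}\sigma(D)$ to this invariant subspace, where
\[
\sigma(\xi)=\sum_j2a_j(1-\cos\xi_j)\quad\text{for \eqref{FD}},\qquad\sigma(\xi)=\sum_ja_j\Big(\frac{18}{2+\cos\xi_j}-6\Big)\quad\text{for \eqref{FE}}.
\]
The second formula holds because the one-dimensional stiffness and mass matrices have symbols $2h^{-1}(1-\cos\xi)$ and $h(2+\cos\xi)/3$. Both functions $\sigma$ satisfy \eqref{parab}.

It suffices to check \eqref{G} for $\widetilde\omega=\mathsf p^{-1}(\omega)$, since the periodic inequality \eqref{obsineq} can then be restricted to odd functions. For \eqref{FE}, we first replace $\omega$ by a ball $\omega'\Subset\omega\cap\Omega$. Nodal norms and $L^2$-norms are uniformly equivalent on each cell, so the nodal inequality on $\omega'$ implies \eqref{obsineq} in the norms of $L^2(\Omega)$ and $L^2(\omega)$.

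\smallskip
\textit{Finite elements.} Let $k\in\Z^d\setminus\{0\}$ and $\xi\in\R^d$. We show that $t\mapsto\sigma(\xi+tk)$ is not constant. Since $\sigma$ is even in each variable, we may assume that all $k_j\geq0$. Each term with $k_j>0$ has simple poles in the upper half-plane, at the points where $\xi_j+tk_j\in\pi+i\operatorname{arccosh}2+2\pi\Z$. The residue is $18a_j/(i\sqrt3\,k_j)$. All these residues have the same argument, so they cannot cancel. Thus \eqref{G} only involves $V=\{0\}$, and Theorem \ref{th1}(i) follows.

\smallskip
\textit{Finite differences.} Suppose that $\sigma$ is constant on $\xi+V$. Consider the indices $j$ for which the linear form $\eta\mapsto\eta_j$ is nonzero on $V$. Group them into classes $J$, putting two indices together when their forms agree on $V$ up to sign. On a class, write $\eta_j=\epsilon_jl_J(\eta)$ with $\epsilon_j=\pm1$. The coefficient of $e^{il_J(\eta)}$ in $\sigma(\xi+\eta)$ must vanish, so
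\[
\sum_{j\in J}a_je^{i\epsilon_j\xi_j}=0.
\]
Under the assumption of Theorem \ref{th1}(ii), the largest term exceeds the sum of the others in modulus. So there is no class, $V=\{0\}$, and \eqref{G} holds.

In general, each class has at least two elements, so it can be split into blocks $J_i$ of two or three elements. Then $V$ is contained in the span $V_1$ of the vectors $\sum_{j\in J_i}\epsilon_je_j$. The set $\widetilde\omega$ is invariant under changes of sign of the coordinates. Hence, if $\omega$ meets every sheet, $\widetilde\omega$ meets every translate of $V_1^\perp$. Since $V_1^\perp\subset V^\perp$, \eqref{G} holds. \qed

\subsection{Proof of Theorems \ref{th1}(ii) and \ref{th2}(i): boundary controls}

Now $A=-\Delta_h$ acts on odd functions. Summation by parts puts \eqref{FDb} in the form \eqref{abs}, with
\[
Bu(x)=a_jh^{-1}u(x+h\mathsf n).
\]
Here $x\in\omega$ is a node lying on exactly one face, and $\mathsf n=\pm e_j$ is the inward normal. The other boundary nodes play no role in the scheme. Expanding $u=\sum_kc_k\prod_j\sin(\pi k_jx_j)$, we see that $\|B\Pi_\mu\|\leq C\mu^{1+d/2}$. So (a) and (b) hold, and we check (c).

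\smallskip
\textit{Step 1. Low frequencies.} We may assume that $\omega$ contains an open piece of the face $x_1=0$. Write $k=(k_1,k')$, and let $\lambda_k=\sum_j4a_jh^{-2}\sin^2(\pi hk_j/2)$ be the eigenvalues. Let $\mu\leq\eps_0N$, with $\eps_0\leq1/4$ small, and let $u\in\Ran\Pi_\mu$. Lemma \ref{low} in dimension $d-1$ gives, for all $k'$ and $j$,
\[
\Big|\sum_{k_1=1}^\mu c_k\,h^{-1}\sin(\pi hk_1)\,\lambda_k^j\Big|\leq\mu^{C\mu}\|BA^ju\|.
\]
For fixed $k'$, the numbers $\lambda_k$ are $O(\mu^2)$ and are separated by at least $a_1$. Their Lagrange polynomials therefore have degree less than $\mu$ and coefficients bounded by $\mu^{C\mu}$. Since $h^{-1}\sin(\pi hk_1)\geq2$, we obtain $|c_k|\leq\mu^{C\mu}\max_{j<\mu}\|BA^ju\|$. This proves (c) in this range.

\smallskip
\textit{Step 2. All frequencies.} Let $x^0\in\widetilde\omega=\mathsf p^{-1}(\omega)$. One of its coordinates is an integer, say $x_1^0=0$. Choose $\rho<1/2$ such that $\widetilde\omega$ contains $\{x_1=0,\ |x-x^0|_\infty<2\rho\}$. Let $A'=-\sum_{j\geq2}a_j\partial_{j,h}^2$, and let $U_{l-1}$ be the Chebyshev polynomial defined by $\sin l\xi=U_{l-1}(\cos\xi)\sin\xi$. Testing on the sine basis, we find that every odd $u$ satisfies
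\[
u(lh,x')=\Big[U_{l-1}\Big(I-\frac{h^2}{2a_1}(A-A')\Big)u\Big](h,x').
\]
The moduli of the coefficients of $U_{l-1}$ sum to at most $3^l$, and $A'$ only involves tangential neighbors. For $l<\rho N$ and $|x'-(x^0)'|_\infty<\rho$, the right-hand side is thus a combination of values $(A^ju)(h,x'')$, with $j<l$ and $(0,x'')\in\widetilde\omega$. Each of these either vanishes by oddness or equals $\pm h/a_1$ times a value of $BA^ju$. Consequently, on the cube $O(x^0)=\{|x-x^0|_\infty<\rho\}$,
\begin{equation}\label{side}
\|u\|_{O(x^0)}\leq C^N\max_{j\leq N}\|BA^ju\|.
\end{equation}
By Section \ref{s42}, the set $\widetilde\omega$ satisfies \eqref{G}. So does the larger open set $\bigcup_{x^0}O(x^0)$, and by Lemma \ref{shrink} so does a finite union of these cubes. Proposition \ref{kalman} on this finite union, together with \eqref{side} applied to each $A^ju$, gives \eqref{KB}. \qed

\subsection{Proof of the negative results}

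Suppose that $\psi$ is an eigenfunction of $A$ with $B\psi=0$. By \eqref{dual}, no $y^0$ with $(y^0,\psi)\neq0$ can be driven to zero. The two constructions below extend Kavian's.

\begin{proof}[Proof of Theorem \ref{th3}(ii)]
The set $\overline\omega+V^\perp$ is closed. Choose a smooth $V^\perp$-invariant function $\Phi\neq0$ on $\T^d$ that vanishes on it. Its Fourier series only contains modes $k\in V$. If $N\xi_0\in\pi\Z^d$, the restriction of $e^{iN\xi_0\cdot x}\Phi(x)$ to $G_h$ has all its frequencies in $\xi_0+V$. For large $N$ it is a nonzero eigenfunction that vanishes on $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
Suppose that $\overline\omega$ misses the sheet \eqref{sheet}. All sheets with the same blocks and nearby values of $c_i$ then miss a fixed neighborhood of $\overline\omega$, and we may assume that $c_i\notin\Z$. Let $\Phi_i$ be the indicator function of a short interval around $c_i$ in $\R/2\Z$. If $J_i=\{1,2\}$ or $J_i=\{1,2,3\}$, say, set respectively
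\[
\varphi_i(x)=e^{\mathrm i\pi Nx_2}\,\Phi_i(x_1+x_2),\qquad\varphi_i(x)=e^{2\mathrm i\pi N(x_2-x_3)/3}\,\Phi_i(x_1+x_2+x_3).
\]
The second function is periodic when $3$ divides $N$. In both cases $\sum_{j\in J_i}\varphi_i(x\pm he_j)=0$ for each sign. So $\varphi_i$ is an eigenfunction of $\sum_{j\in J_i}\partial^2_{j,h}$.

Let $\psi_i$ be the part of $\varphi_i$ that is odd in each variable. Since $c_i\notin\Z$, there is a point at which $\sum_{j\in J_i}x_j=c_i$, while $\sum_{j\in J_i}\epsilon_jx_j\not\equiv c_i$ for every other choice of signs. If the interval is short enough, only one of the reflections of $\varphi_i$ is nonzero near this point. Thus $\psi_i\neq0$ on the grid for large $N$. Multiply the functions $\psi_i$ together, and multiply by $\sin\pi x_j$ for each remaining variable. The result is a Dirichlet eigenfunction that vanishes near $\overline\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{steps}]
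Fix a cube compactly contained in $\Omega\setminus\overline\omega$. It contains a block $\mathcal C$ of $\nu^d$ nodes, with $\nu\geq cN$, and for large $N$ the equations at these nodes do not involve the control. They determine $y^n|_{\mathcal C}$ linearly from $y^{n+1}|_{\mathcal C}$ and from the values of $y^n$ and $y^{n+1}$ at the $O(\nu^{d-1})$ surrounding nodes. For \eqref{FE}, this uses that principal submatrices of the mass matrix are invertible. Hence, if $y^M=0$, then $y^0|_{\mathcal C}$ belongs to a fixed subspace of dimension $O(M\nu^{d-1})$. This is less than $\nu^d$ when $M/N$ is small.
\end{proof}

\section{Concluding remarks}\label{s5}

We have shown that several standard schemes in dimension $d\geq2$ are exactly and uniformly null-controllable from every open set. In particular, Kavian's obstruction can be removed by changing the mesh. On the unit square, the five-point Laplacian with $N\times2N$ cells is uniformly null-controllable from every open set. Indeed, halving the first coordinate and reflecting oddly across $x_1=1/2$ reduces its observability to the case $(a_1,a_2)=(1/4,1)$ of Theorem \ref{th1}(ii).

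Our arguments are limited to linear equations with constant coefficients on uniform Cartesian grids, and \eqref{SKS} is treated with periodic rather than clamped boundary conditions. The proofs of Theorem \ref{UP} and Proposition \ref{kalman} are by contradiction, so they give no value for $\kappa$. Finally, Theorem \ref{th3} does not decide the case where \eqref{G} fails only on translates $\xi_0+V$ that contain no point of $\pi\mathbb Q^d$. This can happen for \eqref{FD} when $d=3$ and $a_1,a_2,a_3$ are the sides of a triangle. We expect the answer to depend then on Diophantine properties of the angles.

\appendix

\section{Uncertainty principle for algebraic sets of frequencies}\label{appA}

We prove Theorem \ref{UP}. A counterexample is first localized near a generic point $\xi_0$ of a minimal algebraic set. Its smallness then propagates along all directions normal to that set at $\xi_0$, and these directions carry $\omega$ over the whole torus. Rational subspaces play a similar role for the Schr\"odinger equation on tori \cite{AM14}. The Gaussian cut-off and the contour shift are standard in analytic microlocal analysis \cite{Mar02}.

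\subsection{A minimal counterexample}

Call $(u_N)$ a \emph{bad sequence} for $(Z,\omega)$ if $\|u_N\|=1$, if $\|u_N\|_\omega$ is exponentially small, and if every neighborhood of $Z$ contains $\spec u_N$ for large $N$. If the theorem fails, there is a bad sequence for some algebraic set and some admissible open set.

The ring of real trigonometric polynomials is finitely generated, hence Noetherian. We can therefore choose $Z$ minimal among the algebraic sets that have a bad sequence for \emph{some} admissible open set. Clearly $Z\neq\emptyset$. Fix such $\omega$ and $(u_N)$, with $\|u_N\|_\omega\leq e^{-cN}$ for large $N$. By Lemma \ref{shrink}, fix also an admissible $\omega'\Subset\omega$. Both sets are admissible for every algebraic subset of $Z$. Let $\cI$ be the ideal of real trigonometric polynomials that vanish on $Z$.

\begin{lem}\label{generic}
For every real trigonometric polynomial $F\notin\cI$, there are $\delta>0$ and a bad sequence $(v_N)$ for $(Z,\omega')$ with $\spec v_N\subset\{|F|\geq\delta\}$. Moreover, $\cI$ is prime.
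\end{lem}

\begin{proof}
We may assume that $|F|\leq1$. There is $\delta_0\in(0,1)$ such that
\begin{equation}\label{mass}
\|\one_{\{|F|\geq\delta_0\}}(D)u_N\|\geq e^{-cN/2}\quad\text{for infinitely many }N.
\end{equation}
Otherwise, we could find $N_i\to\infty$ such that $\|\one_{\{|F|\geq1/i\}}(D)u_{N_i}\|<e^{-cN_i/2}$. After normalization, the functions $\one_{\{|F|<1/i\}}(D)u_{N_i}$ would form a bad sequence for $(Z\cap\{F=0\},\omega)$, contradicting minimality.

Keep only the indices in \eqref{mass}, and let $\widetilde v_N=F(D)^{\lfloor\eps N\rfloor}u_N$. If $\eps>0$ is small enough, \eqref{mass} and \eqref{loc} give
\[
\|\widetilde v_N\|\geq\delta_0^{\eps N}e^{-cN/2}\geq e^{-3cN/4},\qquad\|\widetilde v_N\|_{\omega'}\leq e^{-cN}.
\]
Choose $\delta>0$ with $\delta^{\eps/2}\leq e^{-c}$. Then $\|\one_{\{|F|<\delta\}}(D)\widetilde v_N\|\leq e^{-cN}$ for large $N$. Removing this part and normalizing gives $v_N$.

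Finally, suppose that $Fg\in\cI$ and $F\notin\cI$. The sets $\spec v_N$ accumulate only on $Z\cap\{|F|\geq\delta\}$, where $g=0$. So $(v_N)$ is bad for $(Z\cap\{g=0\},\omega')$, and minimality gives $g\in\cI$.
\end{proof}

\subsection{The normal directions at a generic point}

For $\xi\in Z$, consider the linear subspace $W(\xi)=\{\nabla g(\xi):g\in\cI\}$ of $\R^d$.

\begin{lem}\label{normal}
There is a real trigonometric polynomial $F\notin\cI$ such that $\omega'+W(\xi)=\T^d$ for every $\xi\in Z$ with $F(\xi)\neq0$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of $k\in\Z^d$ such that $k\cdot\nabla$ maps $\cI$ into itself, and let $V$ be its real span. For every $\eta\in V$, the operator $\eta\cdot\nabla$ maps $\cI$ into itself. In particular, $V\cap\Z^d=\Lambda$. Moreover, if $\xi\in Z$ and $g\in\cI$, all derivatives of $t\mapsto g(\xi+t\eta)$ vanish at $t=0$. Hence $\xi+V\subset Z$, and admissibility gives $\omega'+V^\perp=\T^d$.

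Choose a smooth function $\chi(x)=\sum_k\chi_ke^{i\pi k\cdot x}\geq0$ with $\{\chi>0\}=\omega'$. Given a subspace $W\subset\R^d$, average $\chi(x+y)$ over $y$ in the closure of $W$ in $\T^d$. The result is
\[
\chi^W(x)=\sum_{k\in W^\perp\cap\Z^d}\chi_ke^{i\pi k\cdot x},
\]
and $\chi^W(x)>0$ if and only if $x\in\omega'+W$. So $\chi^{V^\perp}$ is positive everywhere, and we can fix $r_0$ with
\begin{equation}\label{tail}
\sum_{|k|>r_0}|\chi_k|<\min\chi^{V^\perp}.
\end{equation}
For each $k\in\Z^d\setminus\Lambda$ with $|k|\leq r_0$, choose $g_k\in\cI$ such that $k\cdot\nabla g_k\notin\cI$. Let $F$ be the product of these finitely many polynomials $k\cdot\nabla g_k$. Since $\cI$ is prime, $F\notin\cI$.

Let $\xi\in Z$ with $F(\xi)\neq0$. Then $W(\xi)^\perp\cap\Z^d$ contains $\Lambda$, and it contains no other vector of length at most $r_0$. By \eqref{tail}, $\chi^{W(\xi)}$ is positive everywhere.
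\end{proof}

Take this $F$ and the corresponding sequence $(v_N)$ from Lemma \ref{generic}, with $\|v_N\|_{\omega'}\leq e^{-c'N}$ for large $N$. Choose $\xi_N$ with $|\widehat v_N(\xi_N)|\geq(2N)^{-d/2}$. Along a subsequence, $\xi_N\to\xi_0\in Z$, and $F(\xi_0)\neq0$. Set
\[
\theta(\xi)=\sum_j\big(1-\cos(\xi_j-\xi_{0,j})\big),\qquad w_N=e^{-N\theta(D)}v_N.
\]
Since $\theta(\xi_N)\to0$, we have
\begin{equation}\label{lower}
\|w_N\|\geq e^{-o(N)}.
\end{equation}

\subsection{Propagation of smallness}

\begin{lem}\label{propag}
Let $g\in\cI$ and $\zeta=\nabla g(\xi_0)$. Then $\|w_N\|_O$ is exponentially small for every open set $O\Subset\omega'+\zeta$.
\end{lem}

\begin{proof}
\textit{Step 1.} We show that $z_N=e^{iNg(D)}v_N$ is exponentially small on every $O'\Subset\omega'$. For $0<\eps<1$, let $J=\lceil\eps N\rceil$ and $p_N=\sum_{j<J}(iNg)^j/j!$. This trigonometric polynomial has degree at most $\eps N\deg g$, and
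\[
\|p_N\|_\infty\leq\eps^{-\eps N}\sum_{j\geq0}\frac{(\eps N\|g\|_\infty)^j}{j!}=\exp\big(\eps N(\log(1/\eps)+\|g\|_\infty)\big).
\]
Fix $\eps$ so small that \eqref{loc} gives $\|p_N(D)v_N\|_{O'}\leq e^{-c'N/2}$. Since $g$ vanishes on $Z$, the number $\eta_N=\max_{\spec v_N}|g|$ tends to zero. By Taylor's formula,
\[
\|z_N-p_N(D)v_N\|\leq\frac{(N\eta_N)^J}{J!}\leq\Big(\frac{e\,\eta_N}{\eps}\Big)^J,
\]
which is exponentially small.

\smallskip
\textit{Step 2.} Choose $n_N\in\Z^d$ with $|n_N-N\zeta|\leq\sqrt d$, and consider the periodic entire function
\[
\Phi_N(\xi)=\exp\big(-N\theta(\xi)-iNg(\xi)+in_N\cdot\xi\big).
\]
We have $|\Phi_N|\leq1$ on $\Theta$, and
\begin{equation}\label{transl}
\Phi_N(D)z_N=w_N(\cdot+hn_N).
\end{equation}
Note that $|\nabla g(\xi)-\zeta|\leq C\theta(\xi)^{1/2}$ on $\Theta$. Hence, for real $\xi$ and $\eta$ with $|\eta|\leq1$, Young's inequality gives
\[
\log|\Phi_N(\xi+i\eta)|\leq N\big(-\theta(\xi)+|\nabla g(\xi)-\zeta|\,|\eta|+C|\eta|^2\big)+\sqrt d\leq C_1N|\eta|^2+\sqrt d.
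\]
In the integral defining the Fourier coefficient $(\Phi_N)_n$, shift the contour by $\eta=-sn/|n|$, with $0<s\leq1$. We obtain
\[
|(\Phi_N)_n|\leq\exp\big(\sqrt d+C_1Ns^2-s|n|\big).
\]
Given $\rho>0$, take $s=\min\{1,\rho/(2C_1)\}$. For $|n|>\rho N$ the bound is at most $e^{\sqrt d-s|n|/2}$, so $\sum_{|n|>\rho N}|(\Phi_N)_n|$ is exponentially small. By \eqref{loc} and Step 1, the function \eqref{transl} is exponentially small on every $O''\Subset\omega'$. Since $hn_N\to\zeta$, the lemma follows.
\end{proof}

\subsection{Conclusion}

By Lemma \ref{normal}, the open sets $\omega'+\zeta$ with $\zeta\in W(\xi_0)$ cover $\T^d$. By Lemma \ref{propag}, every point of $\T^d$ thus has a neighborhood on which $w_N$ is exponentially small. Finitely many of these neighborhoods cover $\T^d$, so $\|w_N\|$ is exponentially small. This contradicts \eqref{lower} and proves Theorem \ref{UP}. \qed

\section{Two auxiliary lemmas}\label{appB}

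\begin{proof}[Proof of Lemma \ref{low}]
The set $\omega$ contains a cube of side $\ell\leq1$. Arguing one variable at a time, we may assume that $d=1$. Take $\eps_0=\ell/4$ and $\nu=\lfloor\ell N/(4\mu)\rfloor\geq\ell N/(8\mu)$. The interval contains $\nu$ disjoint arithmetic progressions of $2\mu+1$ nodes, with step $\nu h$. On each of them, the points $z=e^{i\pi x}$ are at mutual distance at least $\ell/(4\mu)$. Since $z^\mu u$ is a polynomial of degree at most $2\mu$ in $z$, Lagrange's formula gives $\sup|u|\leq(8\mu/\ell)^{2\mu}\sum|u(x)|$, with the sum taken over the progression. Squaring and summing over the progressions, we get
\[
\nu h\sup|u|^2\leq(2\mu+1)(8\mu/\ell)^{4\mu}\|u\|_\omega^2.
\]
Since $\nu h\geq\ell/(8\mu)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{time}]
We work on $\Ran\Pi_\mu$, where $\|A\|,\|B\|\leq\mu^L$. All constants depend only on $L$, and $\mu$ is large.

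\smallskip
\textit{Case 1: $\tau\geq\mu^{-L-3}$.} Let $J=L\mu$. For $j\leq J$ we have $A^jR^{J+1}=\tau^{-j}(I-R)^jR^{J+1-j}$. Applying (c) to $R^{J+1}u$ gives
\[
\|u\|\leq(1+\mu^L)^{J+1}\|R^{J+1}u\|\leq(1+\mu^L)^{J+1}\mu^{L\mu}(2/\tau)^J\tau^{-1/2}\,\cO_{J+1}(u)\leq\mu^{C\mu}\,\cO_{J+1}(u).
\]

\textit{Case 2: $\tau<\mu^{-L-3}$.} We group the time steps. Let $\ell=\lfloor\mu^{-L-3}/\tau\rfloor$, so that $\mu^{-L-4}\leq\ell\tau\leq\mu^{-L-3}$. Then $\|\ell\tau A\|\leq\mu^{-3}$, and $S=I-R^\ell$ satisfies $\|S\|\leq2\mu^{-3}\leq1/(4\mu)$. By the holomorphic functional calculus,
\[
\ell\tau A=\Psi(S),\qquad\Psi(z)=\ell\big((1-z)^{-1/\ell}-1\big).
\]
We have $\Psi(0)=0$, and the Taylor coefficients of $\Psi$ lie in $[0,1]$. So $|\Psi|\leq1$ for $|z|\leq1/2$, and the coefficient of $z^p$ in $\Psi^j$ is at most $2^p$. Truncating this series at order $K=(L+7)L\mu$, we get, for $j\leq L\mu$,
\[
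\|BA^ju\|\leq\mu^{(L+4)L\mu}\Big(4^{K+1}\max_{0\leq p\leq K}\|BR^{p\ell}u\|+\mu^{L-K}\|u\|\Big).
\]
Insert this in (c). The coefficient of $\|u\|$ on the right is $\mu^{L-2L\mu}\leq1/2$, so
\[
\|u\|\leq\mu^{C\mu}\max_{0\leq p\leq K}\|BR^{p\ell}u\|.
\]
Apply this to $R^iu$ for $i=1,\dots,\ell$, and note that $\|u\|\leq2\|R^iu\|$. Summing the squares gives
\[
\ell\tau\|u\|^2\leq4\mu^{2C\mu}\,\cO_{(K+1)\ell}(u)^2.
\]
Since $\ell\tau\geq\mu^{-L-4}$ and $(K+1)\ell\leq\mu^{-1/2}/\tau$, the lemma follows.
\end{proof}

\end{document}
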